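\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{The sphere theorem on infinite-dimensional Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete infinite-dimensional Riemannian manifold with bounded sectional curvature and uniformly positive isotropic curvature has a contractible universal cover. Hence the sphere theorem holds for Hilbert manifolds with every pinching constant larger than $1/4$, which is optimal, and with no hypothesis on the injectivity radius or on the existence of minimizing geodesics.
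\end{abstract}

\maketitle

\section{Introduction and main result}

Most theorems that pass from curvature to topology begin by choosing an extremal object, such as a shortest closed geodesic, a pair of points at maximal distance, or a minimal sphere. On a manifold modelled on a Hilbert space such objects may be missing. Even when the manifold is complete, two points need not be joined by a minimizing geodesic \cite{Grossman}, or by any geodesic at all \cite{Atkin}. For this reason, although the local theory and the Cartan--Hadamard theorem extend to infinite dimensions (see \cite{Lang}), much less is known about positive curvature.

The sphere theorem is the basic test case. Following Rauch \cite{Rauch}, Berger \cite{Berger} and Klingenberg \cite{Kl} showed that a compact simply connected manifold with $1/4<\delta\leq K\leq1$ is homeomorphic to a sphere. Micallef and Moore \cite{MM}, using the harmonic spheres of Sacks and Uhlenbeck \cite{SU}, reached this conclusion in dimension at least four from positive isotropic curvature, and therefore from pointwise pinching. Brendle and Schoen \cite{BS} later obtained a diffeomorphism in the pointwise pinched case. For Hilbert manifolds the closest work is that of Biliotti \cite{Bi2}, who extended several comparison theorems and obtained sphere theorems with stronger pinching, under additional hypotheses on the injectivity radius or on the existence of minimizing geodesics; see also the survey \cite{BM}. To our knowledge, the question whether the quarter-pinched sphere theorem holds in infinite dimensions has remained open.

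Variational principles are the usual substitute for missing extrema. Ekeland used his first order principle to obtain a generic Hopf--Rinow theorem \cite{Ekeland}. Azagra and Fry \cite{AF}, building on \cite{BP,DGZ}, proved a second order principle on Hilbert manifolds. Their key observation is that a curvature bound alone controls the second derivative of the squared distance, as one sees by testing the index form on a linearly growing multiple of a parallel field.

Here we will use this observation to obtain a second order variational principle for compact families of points, and with it we will answer the above question. In fact we prove the infinite-dimensional counterpart of the theorem of Micallef and Moore.

\begin{thm}\label{main}
Let $M$ be a complete infinite-dimensional Riemannian manifold with bounded sectional curvature and uniformly positive isotropic curvature. Then the universal cover of $M$ is contractible, and it is diffeomorphic to the unit sphere of the Hilbert space.
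\end{thm}

We now explain the terminology. Throughout, $\HH$ is the separable infinite-dimensional real Hilbert space, and $M$ is a connected, separable, metrizable $C^\infty$ manifold modelled on $\HH$. Its metric $g=\langle\cdot,\cdot\rangle$ is smooth and defines the topology of each tangent space, and {\em complete} refers to the Riemannian distance $d$. We write
$$
R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=\langle R(X,Y)W,Z\rangle ,
$$
so that $K=R(e_1,e_2,e_1,e_2)=R_{1212}$ for orthonormal $e_1,e_2$. By polarization, a bound on $|K|$ gives a bound $\|R\|\leq\Lambda$ on this four-linear form. We say that $M$ has {\em uniformly positive isotropic curvature} if there is $\kappa>0$ such that
\begin{equation}\label{pic}
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2|R_{1234}|\geq\kappa
\end{equation}
for all orthonormal vectors $e_1,\dots,e_4$ at all points.

We will use two theorems of infinite-dimensional topology \cite{BK,EE}: every manifold $M$ as above is diffeomorphic to an open subset of $\HH$, and two such manifolds are diffeomorphic if they are homotopy equivalent. Accordingly we regard $M$ as an open subset of $\HH$, and vector fields as $\HH$-valued maps. The symbol $|\cdot|$ still denotes the Riemannian norm. Near a compact subset of $M$ it is uniformly equivalent to the norm of $\HH$, and the Christoffel form $\Gamma$ is bounded and Lipschitz.

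The proof never produces a harmonic sphere. We take a family of two-spheres whose largest energy is almost as small as possible, and regularize it with the heat flow. Each of its top members then has a weakly null sequence of negative directions for the index form, with uniform bounds (Section 3). Since no derivative of the curvature is assumed bounded, we cannot control how far one may move in these directions. Min-max principles with second order information, such as \cite{FG}, avoid this difficulty by assuming uniform H\"older continuity of the Hessian. The principle of Section 2 needs no such assumption.

We close this section by deducing the sphere theorem. The classical hypothesis is the case $k\equiv1$.

\begin{cor}
Let $M$ be a complete infinite-dimensional Riemannian manifold. Suppose that $\delta>1/4$ and that all sectional curvatures at each $p\in M$ lie in $[\delta k(p),k(p)]$, where $0<\inf k\leq\sup k<\infty$.
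\begin{enumerate}
\item If $M$ is simply connected, it is diffeomorphic to the unit sphere of $\HH$.
\item If $\pi_1(M)$ is torsion free, $M$ is diffeomorphic to a complete manifold of constant curvature $1$.
\end{enumerate}
Both statements are false for $\delta=1/4$.
\end{cor}

\begin{proof}
Berger's algebraic inequality $|R_{1234}|\leq\frac23(1-\delta)k(p)$ \cite{Berger2} involves only a four-dimensional subspace. It gives \eqref{pic} with $\kappa=\frac43(4\delta-1)\inf k$, and (1) follows.

For (2), let $G=\pi_1(M)$ act by translations on the unit sphere $S$ of $\ell^2(G;\HH)$ (compare \cite{Bi1}). For $v\in S$ we have $\langle hv,v\rangle\to0$ as $h$ leaves the finite subsets of $G$. So the stabilizer of $v$ is finite, hence trivial, and $\inf_{h\neq1}\|hv-v\|>0$. Thus $S/G$ is a complete manifold of curvature $1$. Both $M$ and $S/G$ are aspherical with fundamental group $G$, so they are homotopy equivalent and therefore diffeomorphic.

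Finally, the projective space of a complex Hilbert space is complete and simply connected, with $1/4\leq K\leq1$ and $\pi_2=\mathbb{Z}$.
\end{proof}

\section{A second order variational principle for compact families}

In this section $M$ is complete, $\|R\|\leq\Lambda$, and $P$ is a compact metric space. Constants $C$ depend only on $\Lambda$, and $d_\infty$ is the uniform distance between maps from $P$ to $M$.

\begin{defn}
A sequence of continuous maps $X_j:P\to\HH$ is {\em null} if it is uniformly bounded and $\ell\circ X_j\to0$ uniformly for every $\ell\in\HH^*$.
\end{defn}

The convergence is then also uniform for $\ell$ in a compact set. Hence $\langle X_j,Y\rangle\to0$ uniformly for every continuous field $Y$ along a continuous map $P\to M$. For the same reason, a norm-continuous family of operators takes null sequences to null sequences.

Let $\mathcal F$ be a set of continuous maps $P\to M$, let $\Phi:\mathcal F\to\mathbb R$, and fix $\alpha>0$. A {\em descent of size $s\in(0,1]$} at $F\in\mathcal F$ is a null sequence $(X_j)$ of fields along $F$ such that, for every $j$,
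$$
|X_j|\leq s,\qquad \exp_FX_j\in\mathcal F,\qquad \Phi(\exp_FX_j)\leq\Phi(F)-\alpha s^2 .
$$
Let $\sigma(F)$ be the supremum of the sizes of the descents at $F$, or $0$ if there are none.

\begin{thm}\label{principle}
If $\Phi$ is bounded below, then for every $F_0\in\mathcal F$ there is a sequence $(F_k)$ in $\mathcal F$ such that
\begin{enumerate}
\item $\Phi(F_k)\leq\Phi(F_0)$ for all $k$;
\item $\sigma(F_k)\to0$;
\item the images of all the $F_k$ lie in one compact subset of $M$.
\end{enumerate}
\end{thm}

No continuity is required of $\Phi$. The proof rests on two lemmas. Let $\omega(p,s)$ be the supremum of $\|R_p-\widetilde R\|$, where $\widetilde R$ is the curvature tensor at the end of a geodesic of length at most $s$ starting at $p$, translated back to $p$. Then $\omega\leq2\Lambda$, and $\omega(p,s)\to0$ as $s\to0$, uniformly for $p$ in a compact set.

\begin{lem}\label{jacobi}
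Let $X$ be a $C^1$ field along a $C^1$ curve $c$, with $|X|\leq s\leq1$ and covariant derivative $X'$. Then $\tilde c=\exp_cX$ satisfies
$$
|\tilde c'|^2=|c'|^2+2\langle c',X'\rangle+|X'|^2-R(X,c',X,c')+e,
$$
where $|e|\leq C\,(s+\omega(c,s))\,(s^2|c'|^2+|X'|^2)$.
\end{lem}

\begin{proof}
We have $\tilde c'=J(1)$, where $J$ is the Jacobi field along $r\mapsto\exp_c(rX)$ with $J(0)=c'$ and $J'(0)=X'$. After parallel translation, $J''=-A(r)J$ with $A=R(\cdot,X)X$. Here $\|A(r)\|\leq\Lambda s^2$ and $\|A(r)-A(0)\|\leq\omega s^2$. Gronwall's inequality gives $|J(r)-c'|\leq C(|X'|+s^2|c'|)$, so
$$
\big|J(1)-c'-X'+\tfrac12A(0)c'\big|\leq\omega s^2|c'|+Cs^2(|X'|+s^2|c'|).
$$
Now expand $|J(1)|^2$ and use $s^2|c'||X'|\leq s(s^2|c'|^2+|X'|^2)$.
\end{proof}

The second lemma adapts the estimate of \cite[Proposition 2.2]{AF}. We use the same test field, along curves which are only almost minimizing.

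\begin{lem}\label{distance}
Let $F,G:P\to M$ be continuous, and let $(X_j)$ be a null sequence along $F$ with $|X_j|\leq s\leq1$. Then
$$
\limsup_{j\to\infty}\big(1+d_\infty(G,\exp_FX_j)^2\big)\leq(1+Cs^2)\big(1+d_\infty(G,F)^2\big).
$$
\end{lem}

\begin{proof}
Fix $a>d_\infty(G,F)^2$ and $p_0\in P$. Choose a smooth curve $c:[0,1]\to M$ from $G(p_0)$ to $F(p_0)$ with $\int|c'|^2<a$. For $p$ in a compact neighborhood of $p_0$, the curve
$$
c_p(t)=c(t)+(1-t)(G(p)-G(p_0))+t(F(p)-F(p_0))
$$
lies in $M$ and has $\int|c_p'|^2<a$. Let $Z$ be the parallel field along $c_p$ with $Z(1)=X_j(p)$. The curve $\exp_{c_p(t)}(tZ(t))$ joins $G(p)$ to $\exp_{F(p)}X_j(p)$, so Lemma \ref{jacobi} gives
$$
d\big(G(p),\exp_{F(p)}X_j(p)\big)^2\leq a+2\int_0^1\langle c_p',Z\rangle\,dt+Cs^2(1+a).
$$
The integral equals $\langle Y(p),X_j(p)\rangle$, where $Y(p)$ is the mean of the parallel translates of the vectors $c_p'(t)$ to $F(p)$. Since $Y$ is continuous, this tends to $0$ uniformly on our neighborhood. Finitely many such neighborhoods cover $P$, and the lemma follows.
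\end{proof}

\begin{proof}[Proof of Theorem \ref{principle}]
We use a greedy iteration, as in the proof of Ekeland's principle. Suppose $F_0,\dots,F_k$ have been chosen. If $\sigma(F_k)=0$, we continue with a constant sequence and are done. Otherwise take a descent $(X_j)$ of size $s_k\geq\sigma(F_k)/2$. By Lemma \ref{distance} we can set $F_{k+1}=\exp_{F_k}X_j$ with $j$ so large that
$$
1+d_\infty(F_i,F_{k+1})^2\leq(1+2Cs_k^2)\big(1+d_\infty(F_i,F_k)^2\big)\qquad(0\leq i\leq k).
$$
Then (1) holds, and $\alpha\sum s_k^2\leq\Phi(F_0)-\inf\Phi$, which gives (2). Moreover
$$
1+d_\infty(F_i,F_k)^2\leq\exp\Big(2C\sum_{l\geq i}s_l^2\Big)\qquad(k\geq i).
$$
Since $M$ is complete, $(F_k)$ converges uniformly, and (3) follows.
\end{proof}

\section{Uniformly unstable maps of the plane}

From now on $M$ satisfies the hypotheses of Theorem \ref{main}. We write $z=x_1+ix_2$ and $B_r=\{|z|<r\}$, and $\|\cdot\|_2$ is the norm of $L^2(\CC)$. For a smooth map $f:\CC\to M$ put $f_i=\partial f/\partial x_i$. Let $(\cdot,\cdot)$ be the complex bilinear extension of $g$. The Hopf differential and the index form of $f$ are
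$$
\varphi_f=(f_1-if_2,f_1-if_2),\qquad I_f(X)=\int|\nabla X|^2-\sum_{i=1}^2R(X,f_i,X,f_i).
$$
The index form is conformally invariant, so it is also defined for maps of $S^2$. Our goal in this section is the following.

\begin{prop}\label{unstable}
For every $a>0$ there are $L,b,c_1>0$, depending only on $a,\kappa,\Lambda$, with the following property. Let $f:\CC\to M$ be smooth, with
\begin{equation}\label{good}
|df|^2\leq32,\qquad\int_{B_1}|df|^2\geq a,\qquad\int_{B_L}|\varphi_f|\leq b .
\end{equation}
Then there are smooth fields $X_j$ along $f$, supported in $B_L$, such that
$$
|X_j|\leq1,\qquad|\nabla X_j|\leq1,\qquad I_f(X_j)\leq-c_1,
$$
and such that $(X_j)$ and its first partial derivatives are null on $\overline{B_L}$.
\end{prop}

We first recall the complex form of the second variation, from \cite{MM}. For a complex field $V=X+iY$ let $DV=\nabla_1V+i\nabla_2V$. If $V$ has compact support, integration by parts gives
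\begin{equation}\label{bochner}
\|\nabla V\|_2^2=\|DV\|_2^2+2\int\langle R(f_1,f_2)X,Y\rangle\leq\|DV\|_2^2+\Lambda\int|df|^2|V|^2 .
\end{equation}
Consequently
\begin{equation}\label{MMformula}
I_f(X)+I_f(Y)=\|DV\|_2^2-\int\mathcal R,
\end{equation}
where
$$
\mathcal R=\sum_{i=1}^2\big(R(X,f_i,X,f_i)+R(Y,f_i,Y,f_i)\big)-2\langle R(f_1,f_2)X,Y\rangle .
$$
Neither formula requires $f$ to be harmonic.

Micallef and Moore find holomorphic sections by means of Grothendieck's splitting theorem, which is not available in infinite rank. We use almost holomorphic sections instead, as Fraser \cite{Fraser} did on tori, and we construct them by a duality argument in the spirit of \cite{Hormander}.

\begin{lem}\label{dbar}
For every $\eta>0$ there is $L_0=L_0(\eta,\Lambda)$ such that, along every smooth $f:\CC\to M$ with $|df|^2\leq32$, there is an $L^2$-orthonormal sequence of complex fields $V_j\in H_0^1(B_{L_0})$ with
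$$
\|DV_j\|_2^2\leq\eta\int_{B_1}|V_j|^2 .
$$
\end{lem}

\begin{proof}
Trivialize $f^*TM$ by parallel translation along the rays from $0$. Its curvature is bounded by $16\Lambda$, so $\nabla=d+A$, where $A$ is skew and $\|A(z)\|\leq C|z|$. Let $L_0=2^n$, with $n$ to be fixed. Suppose that $V_1,\dots,V_k$ have been found ($k\geq0$) and that the sequence cannot be continued. Then
\begin{equation}\label{coercive}
\eta\int_{B_1}|V|^2\leq\|DV\|_2^2\qquad(V\in\mathcal H),
\end{equation}
where $\mathcal H\subset H^1_0(B_{L_0})$ consists of the fields which are $L^2$-orthogonal to $V_1,\dots,V_k$.

Fix a smooth function $\chi$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $e$ in the complexified fiber, the field $h_e=D(\chi e)/z$ is supported in $B_1$ and bounded by $C|e|$. By \eqref{coercive}, the functional $DV\mapsto-\int(h_e,V)$ is well defined on $D\mathcal H$, with norm at most $B|e|$, where $B=C\eta^{-1/2}$ does not depend on $n$. The Riesz theorem gives $W_e\in L^2(B_{L_0})$, linear in $e$, with $\|W_e\|_2\leq B|e|$ and
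$$
\int(W_e,DV)+(h_e,V)=0\qquad(V\in\mathcal H).
$$
Since $\mathcal H$ has finite codimension, this identity holds for all $V\in H^1_0(B_{L_0})$ as soon as $e$ satisfies finitely many linear conditions. For such $e$ we have $DW_e=h_e$ weakly, so $U_e=\chi e-zW_e$ satisfies $DU_e=0$ in $B_{L_0}$.

For $1\leq l\leq n$ set $U_{e,l}=\chi(2^{-l}z)U_e$. This field has compact support in $B_{L_0}$, and both it and its ordinary $\bar\partial$-derivative are in $L^2$. By Plancherel's theorem it belongs to $H_0^1(B_{L_0})$. Finitely many further linear conditions on $e$ ensure that every $U_{e,l}$ lies in $\mathcal H$. As the fiber is infinite-dimensional, some unit vector $e$ meets all our conditions.

Now $|DU_{e,l}|\leq C|W_e|$ on the annulus $2^{l-1}<|z|<2^l$, and $DU_{e,l}=0$ almost everywhere else. These annuli are disjoint, so $\|DU_{e,l}\|_2^2\leq CB^2/n$ for some $l$. By \eqref{coercive},
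$$
\int_{B_1}|U_e|^2\leq\frac{CB^2}{\eta n}.
$$
On the other hand, define $r$ by $2\pi\log(1/(2r))=(B+1)^2$. On the annulus $r<|z|<1/2$, the field $U_e/z=e/z-W_e$ has $L^2$ norm at least $(B+1)-B=1$. Hence $\int_{B_1}|U_e|^2\geq r^2$. This is a contradiction if $n>CB^2/(\eta r^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unstable}]
Unless otherwise stated, constants depend only on $a,\kappa,\Lambda$. Put $\rho=|df|^2$ and
$$
Q(V)=\|DV\|_2^2-\frac\kappa4\int\rho|V|^2 .
$$

{\em Step 1: fields on which $Q$ is negative.} Let $V\in H^1$ have compact support, and let $v$ be the mean of $|V|$ on $B_1$. By \eqref{good},
$$
av^2\leq2\int\rho|V|^2+64\int_{B_1}(|V|-v)^2 .
$$
Using Poincar\'e's inequality, the bound $|d|V||\leq|\nabla V|$ and \eqref{bochner}, we get
$$
\int_{B_1}|V|^2\leq C'\Big(\|DV\|_2^2+\int\rho|V|^2\Big).
$$
Apply Lemma \ref{dbar} with $\eta C'=\min\{1/2,\kappa/16\}$. The resulting fields satisfy
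$$
\|DV_j\|_2^2\leq\frac\kappa8\int\rho|V_j|^2,\qquad
\|\nabla V_j\|_2^2\leq\Big(\frac\kappa8+\Lambda\Big)\int\rho|V_j|^2\leq C .
$$
Since $\|V_j\|_2=1$, Poincar\'e's inequality in $H_0^1(B_{L_0})$ bounds $\|\nabla V_j\|_2$ from below, and hence also $\int\rho|V_j|^2$. Thus $Q(V_j)\leq-2c$ for a constant $c>0$.

{\em Step 2: smoothing.} Let $\theta_\varepsilon$ be a standard mollifier supported in $B_\varepsilon$, with $\varepsilon<1$. Let $T_{z,w}$ be parallel translation in $f^*TM$ along the segment from $z+w$ to $z$, and define
$$
SV(z)=\int\theta_\varepsilon(w)\,T_{z,w}V(z+w)\,dw .
$$
The curvature of $f^*TM$ is bounded by $16\Lambda$. Differentiating the parallel translation with respect to $z$ therefore gives
$$
\big|\nabla_i\big(T_{z,w}V(z+w)\big)-T_{z,w}(\nabla_iV)(z+w)\big|\leq16\Lambda|w|\,|V(z+w)| .
$$
It follows that
$$
\|DSV_j\|_2\leq\|DV_j\|_2+C\varepsilon,\qquad |SV_j|+|\nabla SV_j|\leq C/\varepsilon .
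$$
Also $\|SV_j-V_j\|_2\leq\varepsilon\|\nabla V_j\|_2$. We can thus fix $\varepsilon=\varepsilon(a,\kappa,\Lambda)$ so that $Q(SV_j)\leq-c$. These fields are supported in $B_L$, where $L=L_0+1$.

The operator $S$ has a smooth kernel, and $V_j\to0$ weakly in $L^2$. So $SV_j(z)\to0$ weakly for each $z$, and $(SV_j)$ is bounded in $C^2$, with a bound that may depend on $f$. By the Arzel\`a--Ascoli theorem, $(SV_j)$ and its first derivatives are null. We rename these fields $V_j$.

{\em Step 3: isotropy.} After passing to a subsequence, the equi-Lipschitz functions $(V_j,V_j)$ converge uniformly. For fixed $j$, as $k\to\infty$,
\begin{align*}
(V_j+iV_k,V_j+iV_k)&=(V_j,V_j)-(V_k,V_k)+o(1)\quad\text{uniformly},\\
Q(V_j+iV_k)&=Q(V_j)+Q(V_k)+o(1).
\end{align*}
Replace $V_j$ by $V_j+iV_{k(j)}$, with $k(j)>j$ large. This keeps the properties obtained in Step 2, with the pointwise bound doubled, and now $(V_j,V_j)\to0$ uniformly.

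{\em Step 4: conclusion.} For a complex vector $V=X+iY$ at $f(z)$, put
$$
\delta(V)=|\varphi_f|+|(V,V)|+|(V,f_1)|+|(V,f_2)| .
$$
If $\delta(V)=0$, then $f_1,f_2,X,Y$ are mutually orthogonal, with $|f_1|=|f_2|$ and $|X|=|Y|$. In that case \eqref{pic} gives $\mathcal R\geq\frac\kappa4\rho|V|^2$. In general the four vectors lie in a four-dimensional subspace, and the curvature tensors on $\mathbb R^4$ which satisfy \eqref{pic} and $\|R\|\leq\Lambda$ form a compact set. So there is a constant $C''$ such that
$$
\mathcal R\geq\frac\kappa4\rho|V|^2-\frac{c}{4\pi L^2}-C''\delta(V)
$$
whenever $\rho\leq32$ and $V$ obeys our pointwise bound. We have $\int_{B_L}\delta(V_j)\leq b+o(1)$. If $b=c/(8C'')$, then \eqref{MMformula} gives
$$
I_f(\operatorname{Re}V_j)+I_f(\operatorname{Im}V_j)\leq Q(V_j)+c/2\leq-c/2
$$
for large $j$. One of the two terms on the left is at most $-c/4$. Dividing the corresponding field by a fixed constant, we obtain $X_j$.
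\end{proof}

\section{The end of the proof}

Let $S^2$ be the round unit sphere, and let $E(u)=\int_{S^2}|du|^2$ for $u:S^2\to M$. Fix a compact finite-dimensional manifold $N$. A {\em family} is a map $F:N\times S^2\to M$ such that each $F_y=F(y,\cdot)$ is smooth and $y\mapsto F_y$ is continuous into $C^1(S^2,\HH)$. We put $\mathcal E(F)=\max_yE(F_y)$. Homotopies are understood as homotopies of continuous maps $N\times S^2\to M$.

We begin by regularizing a family with the heat flow of Eells and Sampson \cite{ES}. The estimates are of the kind used by Struwe \cite{Struwe}; we include the proof because our target is infinite-dimensional.

\begin{lem}\label{heat}
There are $c_0,C_0>0$, depending only on $\Lambda$, with the following property. For every family $F$ with $\mathcal E(F)\leq E_0$ there are a homotopic family $G$ and a continuous function $t:N\to(0,1]$ such that, for each $y\in N$, with $t=t(y)$:
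\begin{enumerate}
\item $\beta:=E(F_y)-E(G_y)\geq0$ and $t|dG_y|^2\leq1$;
\item if $E_0\leq c_0$, then $|dG_y|^2\leq C_0E_0$;
\item there is a conformal embedding $\pi_y:\CC\to S^2$, with conformal factor $\lambda=4\sqrt t/(1+4t|z|^2)$, such that $f=G_y\circ\pi_y$ satisfies
$$
\int_{B_1}|df|^2\geq c_0\min\{1,E(G_y)\}-4\sqrt{E_0\beta},\qquad\|\varphi_f\|_2^2\leq C_0E_0\sqrt\beta .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Consider the equation
$$
\partial_su=\tau(u):=\Delta u+\operatorname{tr}\Gamma(u)(du,du),\qquad u(0)=F_y .
$$
The heat semigroup is strongly continuous on $C^1(S^2,\HH)$, and maps $C^0$ to $C^1$ with norm $O(s^{-1/2})$. The contraction principle therefore gives a unique maximal solution in $C^1$, depending continuously on the initial map. Its existence time is bounded below in terms of a compact set containing the initial image and a bound on the initial gradient. The solution is smooth for $s>0$, as one sees by applying the scalar parabolic H\"older and Schauder estimates to $\ell\circ u$, uniformly for $\|\ell\|\leq1$. The energy identity and the Bochner formulas give
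$$
\frac{d}{ds}E(u)=-2\int|\tau|^2,
$$
$$
(\partial_s-\Delta)|du|^2\leq2\Lambda|du|^4,\qquad(\partial_s-\Delta)|\tau|^2\leq2\Lambda|du|^2|\tau|^2 .
$$
Suppose $|du|$ is bounded on a finite interval $[0,T)$. Then $|\tau|$ is bounded near $T$, by the maximum principle. Since $M$ is complete, $u$ has relatively compact image, and so it extends beyond $T$.

Hence the continuous nondecreasing function $m(t)=\max_{s\leq t}\max_{S^2}s|du(s)|^2$ is unbounded if the existence time is finite. So there is a unique $t=t(y)\in(0,1]$ with $m(t)+t=1$. It depends continuously on $y$, because $m(t)+t$ is strictly increasing. Put $G_y=u(t)$ and $m=m(t)$. Then $G$ is a family homotopic to $F$, and (1) holds.

If $m>0$, let it be attained at $(x_0,s_0)$. On $[s_0/2,s_0]$ we have $(\partial_s-\Delta)|du|^2\leq(4\Lambda/s_0)|du|^2$. The parabolic mean value inequality \cite{Moser} gives
$$
\frac m{s_0}\leq\frac C{s_0^2}\int_{s_0/2}^{s_0}\int_{B(x_0,\sqrt{s_0})}|du|^2 .
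$$
Thus, for a small constant $c_0$, there is $s_1\leq t$ with
$$
\int_{B(x_0,\sqrt t)}|du(s_1)|^2\geq2c_0m .
$$
In particular $m\leq E_0/(2c_0)$. If $E_0\leq c_0$, then $t\geq1/2$ and $|dG_y|^2\leq2m$, which proves (2).

If $m\geq1/2$, the last integral is at least $c_0$. If $m<1/2$, then $t>1/2$, so some ball of radius $\sqrt t$ carries a fixed fraction of $E(G_y)$; in this case we take $x_0$ to be its center and $s_1=t$. In both cases, if $c_0$ is small enough, the integral is at least $c_0\min\{1,E(G_y)\}$. Take a cutoff $0\leq\xi\leq1$, equal to $1$ on $B(x_0,\sqrt t)$ and supported in $B(x_0,2\sqrt t)$, with $|d\xi|\leq2/\sqrt t$. Then
$$
\frac d{ds}\int\xi|du|^2=-2\int\xi|\tau|^2-2\int\langle\tau,du(\nabla\xi)\rangle .
$$
Since $\int_0^t\!\int|\tau|^2=\beta/2$, the quantity $\int\xi|du|^2$ decreases between $s_1$ and $t$ by at most $\beta+3\sqrt{E_0\beta}\leq4\sqrt{E_0\beta}$. Let $\pi_y$ be the rescaled inverse stereographic projection with $\pi_y(0)=x_0$ and factor $\lambda$. It maps $B_1$ onto the ball of radius $2\arctan(2\sqrt t)\geq2\sqrt t$ about $x_0$. This proves the first inequality in (3).

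On $[t/2,t]$ we have $\frac d{ds}\int|\tau|^2\leq(4\Lambda/t)\int|\tau|^2$, whence $t\int|\tau(G_y)|^2\leq e^{2\Lambda}\beta$. Moreover
$$
(\partial_1+i\partial_2)\varphi_f=2\lambda^2\big(f_1-if_2,\,\tau(G_y)\circ\pi_y\big),
$$
with $|df|\leq4$ and $\lambda^2\leq16t$. Using Plancherel's theorem we obtain
$$
\|d\varphi_f\|_2^2=\|(\partial_1+i\partial_2)\varphi_f\|_2^2\leq Ct\int_{S^2}|\tau(G_y)|^2\leq C\beta .
$$
As $\|\varphi_f\|_1\leq E_0$, Nash's inequality $\|\varphi\|_2^2\leq C\|\varphi\|_1\|d\varphi\|_2$ in the plane completes the proof.
\end{proof}

We can now apply the variational principle.

\begin{prop}\label{width}
If $\mathcal F$ is the set of all families homotopic to a given one, then $\inf_{\mathcal F}\mathcal E=0$.
\end{prop}

\begin{proof}
Suppose that $\mu=\inf_{\mathcal F}\mathcal E>0$. Put $E_0=\mu+1$ and $a=\frac12c_0\min\{1,\mu/2\}$, and take $L,b,c_1$ from Proposition \ref{unstable}. Choose $0<\gamma<\min\{1,\mu/4\}$ so that
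\begin{equation}\label{gamma}
\gamma+4\sqrt{3E_0\gamma}\leq a,\qquad\gamma+\big(\pi L^2C_0E_0\sqrt{3\gamma}\big)^{1/2}\leq b .
\end{equation}
Let $\theta\in(0,1]$ be a number to be fixed below. The constants $C,c_2,C_2,C_3$ that follow depend only on $\kappa,\Lambda,\mu$, and not on $\theta$.

Apply Lemma \ref{heat} to a member of $\mathcal F$ with $\mathcal E\leq\mu+\theta\gamma$, obtaining $G$, $t$ and $\pi_y$. For $F\in\mathcal F$ let $h_y=F_y^*g-G_y^*g$, and let $|h_y|$ be the sum of the absolute values of its eigenvalues on $S^2$. Define
$$
\mathcal D(F)=\max_{y\in N}\Big(t(y)\max_{S^2}|h_y|+\int_{S^2}|h_y|\Big),\qquad\Phi(F)=\mathcal E(F)+\theta\,\mathcal D(F).
$$
Fix any $F\in\mathcal F$ with $\Phi(F)\leq\Phi(G)$. Since $\Phi(G)\leq\mu+\theta\gamma$ and $\mathcal E(F)\geq\mu$, we have
\begin{equation}\label{sublevel}
\mathcal D(F)\leq\gamma,\qquad t(y)|dF_y|^2\leq2,\qquad E(F_y)\leq E_0 .
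\end{equation}
Let $N_F=\{y:E(F_y)\geq\mu-\gamma\}$. Below, $\nabla$ is the covariant derivative in the $S^2$ variable.

\begin{claim}
There are fields $X_j$ along $F$, smooth on each sphere and $C^1$-continuous in $y$, such that $(X_j)$ and $(\nabla X_j)$ are null,
$$
|X_j|\leq1,\qquad t(y)\max_{S^2}|\nabla X_j|^2+\int_{S^2}|\nabla X_j|^2\leq C_2\qquad(y\in N),
$$
and $I_{F_y}(X_j)\leq-c_2<0$ for $y\in N_F$.
\end{claim}

\noindent Here $\nabla X_j$ is regarded as a map on the product of $N$ with the unit tangent bundle of $S^2$. To prove the claim, let $y\in N_F$. Then $E(G_y)\geq\mu-2\gamma\geq\mu/2$, and $\beta\leq3\gamma$ in Lemma \ref{heat}. The energy densities of $F_y\circ\pi_y$ and $G_y\circ\pi_y$ differ by at most $\gamma$ in $L^1$, and so do their Hopf differentials. By Lemma \ref{heat}(3), \eqref{gamma} and \eqref{sublevel}, the map $F_y\circ\pi_y$ satisfies \eqref{good}.

Transfer the fields of Proposition \ref{unstable} to $S^2$ and extend them by zero. Since $\lambda\geq4\sqrt t/(1+4L^2)$ on $B_L$, we get maps $Z_j:S^2\to\HH$ with
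$$
|Z_j|\leq2,\qquad t(y)\max|\nabla Z_j|^2+\int|\nabla Z_j|^2\leq C,\qquad I_{F_y}(Z_j)\leq-c_1/2 ,
$$
with room to spare in each inequality. The $Z_j$ are bounded in $C^1(S^2,\HH)$. So the same maps, regarded as fields along $F_{y'}$, satisfy these inequalities for all $j$ and all $y'$ in a neighborhood of $y$.

Cover $N_F$ by finitely many such neighborhoods $O_1,\dots,O_n$, with sequences $(Z^1_j),\dots,(Z_j^n)$. Choose continuous functions $\psi_l$ supported in $O_l$, with $\sum\psi_l^2\leq1$ on $N$ and equality on $N_F$. Put
$$
X_j(y,x)=\frac13\sum_{l=1}^n\psi_l(y)Z^l_{j_l}(x),\qquad j\leq j_1<\dots<j_n .
$$
Each sequence $(Z_j^l)$ is null together with its derivatives. We can therefore choose $j_1,\dots,j_n$ successively so that all mixed terms in $|X_j|^2$, in $|\nabla X_j|^2$ and in the integrand of $I_{F_y}(X_j)$ are smaller than $1/j$ on $N\times S^2$. After discarding finitely many $j$, the claim follows with $c_2=c_1/20$.

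\medskip

For $0<s\leq1$ let $F^{s,j}=\exp_F(sX_j)$, which belongs to $\mathcal F$. Apply Lemma \ref{jacobi} to $sX_j$. Its first order term $2s\langle dF_y(v),\nabla_vX_j\rangle$ tends to $0$ as $j\to\infty$, uniformly in $y$ and in the unit vector $v$. By the claim and \eqref{sublevel}, for fixed $s$ and all large $j$ we obtain
$$
\mathcal D(F^{s,j})\leq\mathcal D(F)+C_3s^2,\qquad E(F_y^{s,j})\leq E(F_y)+C_3s^2\quad(y\in N).
$$
If the image of $F$ lies in a compact set $\mathcal K$, the same lemma gives
$$
E(F^{s,j}_y)\leq E(F_y)-c_2s^2+C\Big(s+\sup_{p\in\mathcal K}\omega(p,s)\Big)s^2+o(1)
$$
as $j\to\infty$, uniformly for $y\in N_F$. Choose $s=s_{\mathcal K}\in(0,1]$ so that
$$
C\Big(s+\sup_{p\in\mathcal K}\omega(p,s)\Big)\leq c_2/4,\qquad(C_3+c_2)s^2\leq\gamma .
$$
This number depends on $\mathcal K$ but not otherwise on $F$. Considering $y\in N_F$ and $y\notin N_F$ separately, and recalling that $\mathcal E(F)\geq\mu$, we get $\mathcal E(F^{s,j})\leq\mathcal E(F)-c_2s^2/2$ for large $j$. We now fix $\theta=\min\{1,c_2/(4C_3)\}$, so that
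$$
\Phi(F^{s,j})\leq\Phi(F)-c_2s^2/4 .
$$

In the notation of Section 2, with $P=N\times S^2$ and $\alpha=c_2/4$, we have shown that $\sigma(F)\geq s_{\mathcal K}$ whenever $\Phi(F)\leq\Phi(G)$ and the image of $F$ lies in $\mathcal K$. This contradicts Theorem \ref{principle} with $F_0=G$.
\end{proof}

\begin{cor}\label{factor}
Every family is homotopic to a map which factors through the projection $N\times S^2\to N$.
\end{cor}

\begin{proof}
By the Jacobi equation, $d(\exp_p)_v$ differs from parallel translation by at most $C|v|^2$ when $|v|\leq1$. So there is $r=r(\Lambda)>0$ such that, for $|v|\leq r$, this operator is invertible and its inverse has norm at most $2$. Consequently a $C^1$ curve of length less than $r/4$ starting at $p$ has a unique lift through $\exp_p$ starting at $0$. The lift stays in the ball of radius $r/2$, and it depends continuously on the curve.

By Proposition \ref{width} and Lemma \ref{heat}(2), our family is homotopic to a family $G$ with $|dG_y|<r/(4\pi)$ for all $y$. Let $p(y)$ be the image of the north pole under $G_y$, and lift $G_y$ through $\exp_{p(y)}$ along each meridian. The end points of these lifts form a connected subset of a discrete fiber, so they coincide. Thus $G(y,x)=\exp_{p(y)}v(y,x)$ with $v$ continuous. The maps $\exp_{p(y)}(sv(y,x))$, $0\leq s\leq1$, give the required homotopy.
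\end{proof}

Theorem \ref{main} now follows. The universal cover satisfies the same hypotheses as $M$, so we may assume that $M$ is simply connected. Let $k\geq2$, suppose that $\pi_i(M)=0$ for $i<k$, and let $u:S^k\to M$ be smooth. Take $N=S^{k-2}$ (a point if $k=2$) and a smooth map $q:N\times S^2\to S^k$ of degree one. By Corollary \ref{factor}, $u\circ q$ factors up to homotopy through $N$, whose dimension is less than $k$. Hence $u_*[S^k]=0$ in $H_k(M;\mathbb Z)$, and $u$ is null-homotopic by the Hurewicz theorem.

By induction all homotopy groups of $M$ vanish. Since $M$ has the homotopy type of a CW complex \cite{Palais}, it is contractible. So is the unit sphere of $\HH$, and therefore the two manifolds are diffeomorphic \cite{BK,EE}. \qed

\end{document}
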